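\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\hp}{\hat{\mathcal{P}}}
\newcommand{\hg}{\hat{\Gamma}}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A two-spin proof of the Legendre structure of the Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auffinger and Chen that the Parisi functional is concave in the squared inverse temperature. The proof applies the product formula for $\cosh$ and Jensen's inequality to a pair of spins, and it takes no derivatives. We then deduce the Legendre form of the Parisi formula.
\end{abstract}

\section{Introduction and Main results}

The mixed $p$-spin model is the centered Gaussian process $H_N$ on $\{-1,+1\}^N$ with covariance
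\[
\e H_N(\sigma^1)H_N(\sigma^2)=N\xi\Bigl(\frac1N\sum_{i=1}^N\sigma^1_i\sigma^2_i\Bigr),
\qquad \xi(t)=\sum_{p\geq2}c_p^2t^p,
\]
where $0<\sum_p2^pc_p^2<\infty$. Its limiting free energy is given by a variational formula, which Parisi \cite{Pa79} predicted for the Sherrington-Kirkpatrick model $\xi(t)=t^2/2$. The formula was proved by Guerra \cite{G03} and Talagrand \cite{T06} for even $\xi$, and by Panchenko \cite{P14} in general.

To state it, let $\mathcal M$ be the set of distribution functions of probability measures on $[0,1]$, with the $L^1$ distance. Given $\alpha\in\mathcal M$ and $\beta\geq0$, the Parisi PDE on $[0,1]\times\mathbb R$ is
\begin{equation}\label{pde}
\partial_t\Phi_{\alpha,\beta}=-\frac{\beta^2\xi''(t)}{2}\bigl(\partial_{xx}\Phi_{\alpha,\beta}+\alpha(t)(\partial_x\Phi_{\alpha,\beta})^2\bigr),
\qquad \Phi_{\alpha,\beta}(1,x)=\log\cosh x.
\end{equation}
For a step function $\alpha$, it is solved by the Hopf-Cole transformation. For general $\alpha$, one defines $\Phi_{\alpha,\beta}$ by $L^1$-continuity in $\alpha$ \cite{G03}, and this agrees with the weak solution \cite{JT}. In terms of $\gamma=\beta^2$, put
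\[
\hp(\alpha,\gamma)=\log2+\Phi_{\alpha,\sqrt\gamma}(0,0)-\frac\gamma2\int_0^1\alpha(s)s\xi''(s)ds,
\qquad \hp(\gamma)=\min_{\alpha\in\mathcal M}\hp(\alpha,\gamma).
\]
The Parisi formula identifies $\hp(\beta^2)$ as the limit of $N^{-1}\e\log\sum_\sigma e^{-\beta H_N(\sigma)}$. For $\gamma>0$ the minimizer is unique \cite{AC15}. It is called the Parisi measure and is written $\alpha_{P,\sqrt\gamma}$.

The two theorems below are due to Auffinger and Chen \cite{AC16}, who obtained them in answer to conjectures of Guerra. The purpose of this paper is to give simpler proofs.

\begin{theorem}\label{concave}
For every $\alpha\in\mathcal M$, the function $\gamma\mapsto\Phi_{\alpha,\sqrt\gamma}(0,0)$ is concave on $[0,\infty)$.
\end{theorem}

It follows that $\hp(\alpha,\cdot)$ and $\hp(\cdot)$ are concave. For $\alpha\in\mathcal M$, define
\[
L(\alpha)=\frac12\int_0^1\alpha(s)\xi'(s)ds,
\qquad \hg(\alpha)=\sup_{\gamma>0}\bigl(\hp(\alpha,\gamma)-\gamma L(\alpha)\bigr)\in(-\infty,\infty].
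\]

\begin{theorem}[Legendre structure]\label{legendre}
For every $\gamma>0$,
\begin{equation}\label{leg1}
\hp(\gamma)=\inf_{\alpha\in\mathcal M}\bigl(\hg(\alpha)+\gamma L(\alpha)\bigr),
\end{equation}
and $\alpha_{P,\sqrt\gamma}$ is the unique minimizer. If $\alpha$ is the Parisi measure at some positive inverse temperature, then
\begin{equation}\label{leg2}
\hg(\alpha)=\sup_{\gamma>0}\bigl(\hp(\gamma)-\gamma L(\alpha)\bigr),
\end{equation}
and every $\gamma>0$ with $\alpha_{P,\sqrt\gamma}=\alpha$ is a maximizer.
\end{theorem}

We briefly review the earlier proofs. In \cite{AC16}, the derivative in $\gamma$ is computed from a stochastic control representation. Its monotonicity is then shown through Girsanov's theorem, covariance inequalities for even and odd functions, and three inductions along the Hopf-Cole recursion. Theorem \ref{concave} is also a consequence of the stronger concavity in the whole variance profile, found recently by Ho \cite{Ho} and by H.-B. Chen, Issa and Mourrat \cite{CIM}, and extended to fixed magnetization by Boursier and Mourrat \cite{BM}. Ho represents the second variation by the Feynman-Kac formula and finds its sign from cones of functions preserved by the linearized equation. Chen, Issa and Mourrat determine the signs of the off-diagonal entries and of the row sums of the Hessian, using a monotonicity property from \cite{P05}.

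The proofs in \cite{AC16,Ho,CIM} thus differentiate the solution and carry sign information through the evolution. Ours needs neither step. Write $f(\gamma)=\Phi_{\alpha,\sqrt\gamma}(0,0)$. Then $f(a)+f(b)$ is the free energy of two spins in independent Gaussian fields $\sqrt aZ^1$ and $\sqrt bZ^2$, and their partition function is governed by
\begin{equation}\label{cosh}
2\cosh x\cosh y=\cosh(x+y)+\cosh(x-y).
\end{equation}
The law of each of the fields $\sqrt aZ^1\pm\sqrt bZ^2$ depends only on $a+b$. These two fields are conditionally i.i.d.\ when $a\geq b$, and independent when $a=b$. Jensen's inequality then shows that, for fixed $a+b$, the free energy is largest at $a=b$. This is midpoint concavity.

The tools are classical, although we have not seen them combined in this way. Passing to the sum and difference of two variables is a familiar device for correlation inequalities \cite{Gi}. The recursion is handled by Ruelle's cascades \cite{Ru}, whose additivity over spins is standard in the scheme of Aizenman, Sims and Starr \cite{ASS}. Guerra's interpolation for the random energy model, reported in \cite[Section 2]{AC16}, also compares a pair of systems at different temperatures with a system at the averaged $\gamma$.

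Section 2 contains the two-spin inequality, and Section 3 proves the one identity about cascades that we use. Theorem \ref{concave} needs nothing else. Section 4 prepares a change of variables for Theorem \ref{legendre}, and Section 5 proves both theorems. No result of \cite{AC16} is used.

\section{The two-spin inequality and the one-step case}

Let $Z^1,Z^2$ be independent copies of a centered Gaussian process $Z=(Z_\tau)$ on a countable set, and let $(w_\tau)$ be nonnegative numbers. For $a,b\geq0$, set
\begin{equation}\label{S}
S(a,b)=\sum_\tau w_\tau\cosh(\sqrt aZ^1_\tau)\cosh(\sqrt bZ^2_\tau)\in[0,\infty].
\end{equation}

\begin{proposition}\label{two}
For all $a,b\geq0$,
\[
\e\exp\bigl(-S(a,b)\bigr)\geq\e\exp\Bigl(-S\Bigl(\frac{a+b}2,\frac{a+b}2\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
By symmetry, assume $a\geq b$. Let $G(x)=\exp(-\frac12\sum_\tau w_\tau\cosh x_\tau)\in[0,1]$. By \eqref{cosh},
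\[
e^{-S(a,b)}=G(X^+)G(X^-),\qquad X^\pm=\sqrt aZ^1\pm\sqrt bZ^2.
\]
If $C$ is the covariance of $Z$, then $X^+$ and $X^-$ each have covariance $(a+b)C$, and their cross-covariance is $(a-b)C$. So, with a third independent copy $Z^0$,
\[
(X^+,X^-)\eqd\bigl(\sqrt{a-b}\,Z^0+\sqrt{2b}\,Z^1,\ \sqrt{a-b}\,Z^0+\sqrt{2b}\,Z^2\bigr).
\]
Conditioning on $Z^0$ and using Jensen's inequality,
\begin{equation}\label{jensen}
\e e^{-S(a,b)}=\e\Bigl(\e\bigl[G(\sqrt{a-b}\,Z^0+\sqrt{2b}\,Z^1)\,\big|\,Z^0\bigr]^2\Bigr)
\geq\bigl(\e G(\sqrt{a+b}\,Z)\bigr)^2.
\end{equation}
The right side depends only on $a+b$, and equality holds when $a=b$.
\end{proof}

To see how this yields concavity, recall that for $0<m<1$ and $x\geq0$,
\begin{equation}\label{power}
x^m=\int_0^\infty(1-e^{-ux})\,\nu_m(du),\qquad \nu_m(du)=\frac{m}{\Gamma(1-m)}u^{-1-m}du.
\end{equation}
Suppose that $\alpha=m$ on $[0,1)$, and let $Z^1,Z^2$ be independent $N(0,\xi'(1))$ variables. The Hopf-Cole transformation gives
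\[
e^{m(f(a)+f(b))}=\e\bigl[\bigl(\cosh(\sqrt aZ^1)\cosh(\sqrt bZ^2)\bigr)^m\bigr].
\]
Insert \eqref{power} and apply Proposition \ref{two} with the single weight $u$. The result is $f(a)+f(b)\leq2f(\frac{a+b}2)$. When $\alpha$ has several steps, we only have to iterate \eqref{power}, and this is what a cascade does.

\section{Cascade representation of the Parisi recursion}

Fix $0<m_1<\cdots<m_k<1$ and centered Gaussian vectors $z_1,\dots,z_k$ in $\mathbb R^2$. For a random variable $V\geq0$, write $\|V\|_m=(\e V^m)^{1/m}$. Given a continuous $F:\mathbb R^2\to(0,\infty)$ of at most exponential growth, define
\begin{equation}\label{rec}
F_k=F,\qquad F_{\ell-1}(x)=\|F_\ell(x+z_\ell)\|_{m_\ell},\quad 1\leq\ell\leq k.
\end{equation}

Consider the rooted tree whose vertices of depth $\ell$ are the words in $\mathbb N^\ell$, for $0\leq\ell\leq k$. At each vertex of depth $\ell-1<k$, label the edges to its children with the points, in decreasing order, of a Poisson process of intensity $\nu_{m_\ell}$. Attach a copy of $z_\ell$ to each of these edges as well. All the Poisson processes and Gaussian vectors are independent. For a leaf $\tau\in\mathbb N^k$, let $w_\tau$ be the product of the Poisson points on the path from the root to $\tau$, and let $(Z^1_\tau,Z^2_\tau)$ be the sum of the Gaussian vectors on that path.

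The following is a Laplace transform version of the standard cascade identity; compare \cite[Theorem 2.9]{Pbook}.

\begin{proposition}\label{cascade}
There is a constant $\kappa\in(0,\infty)$, depending only on $m_1,\dots,m_k$, such that
\[
\e\exp\Bigl(-\sum_{\tau\in\mathbb N^k}w_\tau F(Z^1_\tau,Z^2_\tau)\Bigr)=\exp\bigl(-\kappa F_0(0)^{m_1}\bigr).
\]
\end{proposition}

\begin{proof}
Let $(u_n)$ be a Poisson process of intensity $\nu_m$. Independently of it, let $(V_n)$ be i.i.d.\ copies of a variable $V\geq0$ with $\|V\|_m<\infty$. The formula for the Laplace functional of a marked Poisson process and \eqref{power} give, for $s>0$,
\[
\e\exp\Bigl(-s\sum_nu_nV_n\Bigr)=\exp\Bigl(-\e\int_0^\infty(1-e^{-suV})\nu_m(du)\Bigr)=\exp(-s^m\e V^m).
\]
Thus $\Lambda_m=\sum_nu_n$ has Laplace transform $e^{-s^m}$, and
\begin{equation}\label{stable}
\sum_nu_nV_n\eqd\|V\|_m\Lambda_m.
\end{equation}
By \eqref{power} again, $\e\Lambda_m^r=\int_0^\infty(1-e^{-s^m})\nu_r(ds)\in(0,\infty)$ for $0<r<m$. Since the $m_\ell$ increase strictly, we may therefore define $M_k=1$ and $M_{\ell-1}=\|M_\ell\|_{m_\ell}\Lambda_{m_\ell}$, with all these norms finite and positive.

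Let $R_\ell(x)$ be the analogue of $\sum_\tau w_\tau F(x+(Z^1_\tau,Z^2_\tau))$ for the subtree below a fixed vertex of depth $\ell$, formed using only the edges of that subtree. We claim that $R_\ell(x)\eqd F_\ell(x)M_\ell$ for each $x\in\mathbb R^2$. This is trivial for $\ell=k$. Suppose it holds for some $\ell\geq1$. Splitting according to the first edge gives $R_{\ell-1}(x)=\sum_nu_nV_n$ as above, with $m=m_\ell$ and $V=R_\ell(x+z_\ell)$, where $z_\ell$ is independent of $R_\ell$. Conditioning on $z_\ell$ shows that $\|V\|_{m_\ell}=F_{\ell-1}(x)\|M_\ell\|_{m_\ell}$, so \eqref{stable} proves the claim for $\ell-1$.

In particular, $R_0(0)\eqd F_0(0)\|M_1\|_{m_1}\Lambda_{m_1}$, which gives the result with $\kappa=\e M_1^{m_1}$.
\end{proof}

\section{Some Auxiliary Lemmas}

This section is needed only for Theorem \ref{legendre}. It puts the Parisi functional in the form used by Mourrat \cite{M} and by Mourrat and Panchenko \cite{MP}.

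Let $Y$ be a random variable taking finitely many values in an interval $[0,T]$, and put $\mu(t)=\mathbb P(Y\leq t)$. Let $U$ be the Hopf-Cole solution on $[0,T]\times\mathbb R$ of
\[
\partial_tU=-\frac12\bigl(\partial_{xx}U+\mu(t)(\partial_xU)^2\bigr),\qquad U(T,x)=\log\cosh x-\frac T2,
\]
and set $\psi(Y)=U(0,0)$. The choice of $T$ does not matter, because $\log\cosh x-t/2$ solves the equation wherever $\mu=1$. The first lemma is Guerra's continuity estimate \cite{G03}. We include its proof because we need the exact constant.

\begin{lemma}\label{lip}
The functional $\psi$ extends to all bounded nonnegative random variables in such a way that $|\psi(Y)-\psi(\tilde Y)|\leq\frac12\e|Y-\tilde Y|$.
\end{lemma}

\begin{proof}
It suffices to prove the bound when $Y,\tilde Y$ take finitely many values. Use the same $T$ for both. Each Hopf-Cole step preserves $1$-Lipschitz functions, so $|\partial_xU|,|\partial_x\tilde U|\leq1$. The difference $D=U-\tilde U$ vanishes at time $T$ and satisfies
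\[
\partial_tD+\frac12\partial_{xx}D+\frac\mu2(\partial_xU+\partial_x\tilde U)\partial_xD=-\frac{\mu-\tilde\mu}2(\partial_x\tilde U)^2.
\]
The Feynman-Kac formula gives $|D(0,0)|\leq\frac12\int_0^T|\mu-\tilde\mu|dt\leq\frac12\e|Y-\tilde Y|$.
\end{proof}

Next, let $\xi^*(y)=\max_{0\leq r\leq1}(ry-\xi(r))$. As $\xi$ is strictly convex on $[0,1]$, the function $\xi^*$ is differentiable on $\mathbb R$, and its derivative is the maximizing $r$. In particular, $\xi^*$ has slope $1$ on $[\xi'(1),\infty)$, and
\begin{equation}\label{dual}
\xi^*(\xi'(s))=s\xi'(s)-\xi(s),\qquad(\xi^*)'(\xi'(s))=s,\qquad 0\leq s\leq1.
\end{equation}
For bounded $Y\geq0$ and $\gamma>0$, define
\[
J(Y,\gamma)=\log2+\psi(\gamma Y)+\frac\gamma2\bigl(\xi(1)+\e\xi^*(Y)\bigr).
\]

\begin{lemma}\label{change}
Let $\gamma>0$. If $Q$ has distribution function $\alpha\in\mathcal M$, then $\hp(\alpha,\gamma)=J(\xi'(Q),\gamma)$. Moreover, $J(Y,\gamma)\geq\hp(\gamma)$ for every bounded $Y\geq0$.
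\end{lemma}

\begin{proof}
Suppose first that $Q$ takes finitely many values, and let $U$ correspond to $\gamma\xi'(Q)$ and $T=\gamma\xi'(1)$. Then $U(\gamma\xi'(t),x)+T/2$ is the solution of \eqref{pde} with $\beta^2=\gamma$, so
\[
\Phi_{\alpha,\sqrt\gamma}(0,0)=\psi(\gamma\xi'(Q))+\frac\gamma2\xi'(1).
\]
By continuity, this holds for every $\alpha$. The first assertion follows, since by \eqref{dual},
\[
\int_0^1\alpha(s)s\xi''(s)ds=\e\int_Q^1s\xi''(s)ds=\xi'(1)-\xi(1)-\e\xi^*(\xi'(Q)).
\]
For the second, put $\tilde Y=\min(Y,\xi'(1))$. Then $\xi^*(Y)-\xi^*(\tilde Y)=|Y-\tilde Y|$, and Lemma \ref{lip} gives $J(Y,\gamma)\geq J(\tilde Y,\gamma)$. As $\tilde Y=\xi'(Q)$ for some $[0,1]$-valued $Q$, the first assertion gives $J(\tilde Y,\gamma)\geq\hp(\gamma)$.
\end{proof}

\section{Proof of Main Results}

\begin{proof}[\bf Proof of Theorem \ref{concave}]
Concavity is preserved under pointwise limits, so it is enough to treat a dense set of $\alpha$. We assume that $\alpha=m_\ell$ on $[q_{\ell-1},q_\ell)$ for $1\leq\ell\leq k$, where
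\[
0=q_0<\cdots<q_k=1,\qquad0<m_1<\cdots<m_k<1.
\]
Let $v_\ell=\xi'(q_\ell)-\xi'(q_{\ell-1})$ and $g_\ell\sim N(0,v_\ell)$. The Hopf-Cole transformation reads
\begin{equation}\label{HC}
\exp\Phi_{\alpha,\sqrt\gamma}(q_{\ell-1},x)=\bigl\|\exp\Phi_{\alpha,\sqrt\gamma}(q_\ell,x+\sqrt\gamma g_\ell)\bigr\|_{m_\ell}.
\end{equation}
By dominated convergence, $f(\gamma)=\Phi_{\alpha,\sqrt\gamma}(0,0)$ is continuous on $[0,\infty)$.

In Section 3, let the coordinates of $z_\ell$ be two independent copies of $g_\ell$. Then $Z^1$ and $Z^2$ are i.i.d.\ centered Gaussian processes, independent of $(w_\tau)$. For $a,b\geq0$, take $F(x)=\cosh(\sqrt ax_1)\cosh(\sqrt bx_2)$. Each step of \eqref{rec} factorizes over the two coordinates, so \eqref{HC} gives $F_0(0)=e^{f(a)+f(b)}$. With $S$ as in \eqref{S}, Proposition \ref{cascade} becomes
\[
\e e^{-S(a,b)}=\exp\bigl(-\kappa e^{m_1(f(a)+f(b))}\bigr).
\]
The right side is strictly decreasing in $f(a)+f(b)$. Hence Proposition \ref{two}, applied conditionally on $(w_\tau)$, yields
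\[
f(a)+f(b)\leq2f\Bigl(\frac{a+b}2\Bigr).
\]
Since $f$ is continuous, it is concave.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{legendre}]
Fix $\gamma>0$. Let $Q$ have distribution function $\alpha=\alpha_{P,\sqrt\gamma}$, and put $Y=\xi'(Q)$. By Lemma \ref{change}, the function $h(\eta)=\psi(\eta Y)$ on $(0,\infty)$ differs from $\hp(\alpha,\eta)$ by an affine function, so it is concave by Theorem \ref{concave}. The same lemma gives $J(\eta Y/\gamma,\gamma)\geq\hp(\gamma)=J(Y,\gamma)$, that is,
\[
h(\eta)\geq h(\gamma)-\frac\gamma2\e\bigl[\xi^*(\eta Y/\gamma)-\xi^*(Y)\bigr],\qquad\eta>0.
\]
At $\eta=\gamma$ the two sides agree, and by \eqref{dual} the right side has derivative $-\frac12\e[QY]$. A supporting line of $h$ at $\gamma$ touches the right side from above, so it must have this slope. Therefore $h(\eta)\leq h(\gamma)-\frac12(\eta-\gamma)\e[QY]$, and for all $\eta>0$,
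\begin{align*}
\hp(\alpha,\eta)=J(Y,\eta)&\leq\hp(\gamma)+\frac{\eta-\gamma}2\bigl(\xi(1)+\e[\xi^*(Y)-QY]\bigr)\\
&=\hp(\gamma)+(\eta-\gamma)L(\alpha).
\end{align*}
The last equality uses \eqref{dual} and $2L(\alpha)=\xi(1)-\e\xi(Q)$. Thus the supremum defining $\hg(\alpha)$ is attained at $\gamma$:
\begin{equation}\label{touch}
\hg(\alpha)=\hp(\gamma)-\gamma L(\alpha).
\end{equation}

For any other $\alpha'\in\mathcal M$, the definition of $\hg$ and the uniqueness of the Parisi measure give
\[
\hg(\alpha')+\gamma L(\alpha')\geq\hp(\alpha',\gamma)>\hp(\gamma).
\]
Together with \eqref{touch}, this proves \eqref{leg1} and the uniqueness of its minimizer. Finally, for all $\eta>0$,
\[
\hp(\eta)-\eta L(\alpha)\leq\hp(\alpha,\eta)-\eta L(\alpha)\leq\hg(\alpha),
\]
with equality at $\eta=\gamma$ by \eqref{touch}. This proves \eqref{leg2} and the statement about its maximizers.
\end{proof}

\begin{remark}
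With a deeper inequality in place of Jensen's, the same argument recovers the concavity in the variance profile of \cite{Ho,CIM}. Fix $0<m_1<\cdots<m_k<1$. For $v\in[0,\infty)^k$, let $\varphi(v)$ be the value at $(0,0)$ produced by \eqref{HC} with $\gamma=1$ and variances $v_\ell$. Give $z_\ell$ independent coordinates of variances $v_\ell$ and $v'_\ell$, and set $X^\pm=Z^1\pm Z^2$. With $G$ as in Section 2, Proposition \ref{cascade} gives
\[
\e G(X^+)G(X^-)=\exp\bigl(-\kappa e^{m_1(\varphi(v)+\varphi(v'))}\bigr).
\]
The law of each of $X^\pm$ depends only on $v+v'$, and they are independent when $v=v'$.

The differences $v_\ell-v'_\ell$ may now have both signs, so we replace \eqref{jensen} by Royen's Gaussian correlation inequality \cite{Ro}. It states that $\mathbb P(A\cap B)\geq\mathbb P(A)\mathbb P(B)$ for a centered Gaussian measure on $\mathbb R^n$ and closed convex sets $A,B$ symmetric about the origin. Condition on the weights and keep finitely many terms of the sum in $G$. The superlevel sets of $G(X^\pm)$ are then closed, convex and symmetric in $(Z^1,Z^2)$. Integrating over the levels and removing the truncation by bounded convergence, we get
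\[
\e[G(X^+)G(X^-)\mid w]\geq\e[G(X^+)\mid w]\,\e[G(X^-)\mid w].
\]
Hence $\varphi(v)+\varphi(v')\leq2\varphi(\frac{v+v'}2)$, and the continuous function $\varphi$ is concave. Royen's theorem plays no part in the proofs of Theorems \ref{concave} and \ref{legendre}.
\end{remark}

\end{document}
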